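# An exponentially convergent mode sum for the scalar self-force on circular orbits about a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservative self-force on a point charge is usually computed from a multipole sum whose error falls as a power of the number $N$ of multipoles. Each additional regularization parameter raises that power by two. For a scalar charge on any circular geodesic of the Schwarzschild geometry, we obtain all of the regularization parameters from a single formula, and we bound the remainder uniformly in the order of the expansion. We also find the asymptotic form of the parameters at high order. They grow factorially, so the expansion in inverse powers of $\ell+\frac12$ diverges. When the number of parameters is taken proportional to $N$, however, the error in the self-force is at most $e^{-SN+o(N)}$. Here $S$ is an explicit barrier-penetration integral, which exceeds $1.52$ at an orbital radius of $10M$. The exponent $S$ is sharp, in the sense that no two consecutive truncations can both improve upon it.

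## I. Introduction

A small charge orbiting a black hole is deflected by its own retarded field. That field is infinite on the worldline, and the self-force is the gradient of what remains after the singular field of Detweiler and Whiting [1] is removed. In the mode-sum method of Barack and Ori [2] the subtraction is made one multipole at a time. The regularized modes of the conservative force decay as $\ell^{-2}$, so that $N$ of them leave an error of order $1/N$.

Detweiler, Messaritaki and Whiting (DMW) [3] showed how to accelerate this sum for circular orbits. They calculated the next regularization parameter, identified the $\ell$ dependence of all later terms, and fitted several of the later coefficients to numerical data. More parameters have since been calculated, but any fixed number of them leaves a power-law error.

This paper treats the whole sequence of parameters at once. The main task is to control the remainder when the order of the expansion is comparable with $\ell$. With that control the power law can be replaced by an exponential, and the exponent can be found exactly.

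Section II reviews earlier work and states the results. Section III introduces two radial coordinates, and Section IV uses them to write each mode of the Green's function as a Laplace integral with an exponentially small error. Section V performs the sum over $m$ and derives the regularization parameters and their growth. Section VI applies them to the self-force. Three Appendices contain the supporting estimates.

*Notation:* We set $G=c=M=q=1$. The orbit has radius $r_0>3$, frequency $\Omega=r_0^{-3/2}$ and $u^t=(1-3/r_0)^{-1/2}$. We write $L=\ell+\frac12$, $\Delta=r(r-2)$, $\Delta_0=\Delta(r_0)$ and $\alpha=1/(r_0-2)$. Angle brackets denote the average
$$\langle f\rangle=\frac1\pi\int_{-1}^1\frac{f(x)\,dx}{\sqrt{1-x^2}},$$
and $F_p=\langle(1-\alpha x^2)^{-p}\rangle={}_2F_1(p,\frac12;1;\alpha)$. The positive constants $C$ and $c$ may change from line to line. They may depend on $r_0$ and on fixed auxiliary choices, but never on $\ell$, $m$ or the order of an expansion.

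## II. Relation to earlier work and summary of results

Let $\mathcal F_\ell$ be the average of the two one-sided radial derivatives of the $\ell$ mode of the retarded field, evaluated at the particle. The one result that we take from self-force theory is the mode-sum formula [2,3]
$$\mathcal F^{\rm self}_r=\sum_{\ell=0}^\infty(\mathcal F_\ell-B_r),\tag{1}$$
where $B_r$ is given in Eq. (33). The parameter $A_r$ cancels in the average. The expansion found by DMW is
$$\mathcal F_\ell\sim B_r+\sum_{k\ge0}\frac{\mathcal P_{k+1/2}\,E^k_r}{4^{k+1}\prod_{j=1}^{k+1}(L^2-j^2)},\tag{2}$$
where $\mathcal P_{k+1/2}=(-1)^{k+1}2^{k+3/2}[(2k+1)!!]^2$. They calculated $E^0_r\equiv D_r$ analytically.

Haas and Poisson [4] extended that order to generic geodesics. Heffernan, Ottewill and Wardell [5] found two further parameters, which reduce the truncation error to $O(N^{-7})$. For the circular scalar problem, Bourg, Pound, Upton and Panosso Macedo [6] gave an order-by-order algorithm for the singular field and carried it to fourteenth order in distance. Parameters that are not known analytically are commonly fitted, with errors estimated empirically [3,7,8]. The large-$\ell$ modes can also be summed within a post-Newtonian expansion [9]. The recent method of Vu *et al.* [10] converges exponentially in the grid resolution, while its sum over azimuthal modes still converges as a power. We know of no earlier remainder bound that is uniform in the order, and of no earlier determination of the growth of the parameters.

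To state our results, define
$$h=\frac{r^3}{r-2},\qquad \chi=1-\mu^2\Omega^2h,\tag{3}$$
where $\mu$ will stand for $m/L$. The function $h$ has its only minimum at $r=3$. For $0<\mu<\alpha^{-1/2}$, $\chi$ is positive between two turning points $r_-(\mu)<3$ and $r_+(\mu)>r_0$. Let
$$S_\pm(\mu)=2\left|\int_{r_0}^{r_\pm(\mu)}\sqrt{\frac{\chi}{\Delta}}\;dr\right|,\qquad S=S_+(1),\qquad T=-S_+'(1).\tag{4}$$

Starting from $\gamma_0=\chi^{-1/2}$, and with a prime denoting $\Delta^{1/2}\partial_r$, define $\gamma_k$ by
$$2\chi^{1/2}\gamma_k=\frac14\sum_{i+j=k-1}\left(\frac{\gamma_i\gamma_j}{\Delta}+2\gamma_i\gamma_j''-\gamma_i'\gamma_j'\right)-\chi\sum_{i=1}^{k-1}\gamma_i\gamma_{k-i}.\tag{5}$$
Radial derivatives are always taken at fixed $\mu$ and $\Omega$. Put
$$f_k(\mu)=\mathcal D\gamma_k,\qquad \mathcal D\gamma\equiv\frac1{2u^t}\,\partial_r\!\left(\Delta^{-1/2}\gamma\right)\Big|_{r_0}.\tag{6}$$
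Define even polynomials $\kappa_i(x)$ by
$$\mathcal K(\phi,x)\equiv\left[\frac{\phi_+\phi_-}{\sin\phi_+\sin\phi_-}\right]^{1/2}=\sum_{i\ge0}\kappa_i(x)\phi^{2i},\qquad\phi_\pm=\tfrac12(1\pm x)\phi,\tag{7}$$
and finally let
$$b_n=\sum_{i=0}^n(-1)^i\left\langle\kappa_i(x)\,f^{(2i)}_{n-i}(x)\right\rangle .\tag{8}$$
The following three statements hold for every $r_0>3$.

**(i) All orders, with a uniform remainder.** For each $0<a<S$ there are constants $C$ and $L_0$ such that
$$\Big|\mathcal F_\ell-\sum_{j<n}\frac{b_j}{L^{2j}}\Big|\le C\,\frac{(2n)!}{(aL)^{2n}}\qquad\text{for all }n\ge1\text{ and }L\ge L_0.\tag{9}$$
Here $b_0=B_r$, and the $b_n$ determine every $E_r^k$ through Eq. (35).

**(ii) Growth at high order.** As $n\to\infty$,
$$b_n=\frac{1+o(1)}{\pi u^t\Delta_0\sqrt{\pi n\sinh T}}\;\frac{(2n)!}{S^{2n+1/2}}.\tag{10}$$
In particular, $\sum b_nL^{-2n}$ diverges for every $L$.

**(iii) Exponential convergence.** With $\zeta(\cdot,\cdot)$ the Hurwitz zeta function, let
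$$\mathcal F(N,K)=\sum_{\ell=0}^{N-1}(\mathcal F_\ell-B_r)+\sum_{n=1}^Kb_n\,\zeta(2n,N+\tfrac12).\tag{11}$$
Then
$$\left|\mathcal F_r^{\rm self}-\mathcal F(N,\lfloor SN/2\rfloor)\right|\le e^{-SN+o(N)}.\tag{12}$$
Conversely, there is a $K_0$ such that
$$\mathcal F(N,K)-\mathcal F(N,K-1)\ge c\,e^{-SN}\qquad\text{for all }N\ge1\text{ and }K\ge K_0.\tag{13}$$

Several of our tools are well established. Equation (5) is a WKB recursion for a product of radial solutions, of the kind used for the Hadamard expansion in Ref. [11]. Its terms are equivalent to the polynomials of Gelfand and Dikii [12]. The principle that late WKB terms are governed by the nearest turning point is due to Dingle [13]. A tail of the form (11), with fitted coefficients, appears in Ref. [7]. What we add is the formula (8) and the proofs of (i)–(iii).

## III. Radial normal coordinates

### A. The radial equation

A mode with time dependence $e^{-i\omega t}$, where $\omega=m\Omega=\mu L\Omega$, satisfies
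$$\partial_r(\Delta\,\partial_r\psi)+[\omega^2h-\ell(\ell+1)]\psi=0$$
away from the orbit. Let $r=1+\cosh\xi$, so that $\Delta=\sinh^2\xi$ and the prime in Eq. (5) is $\partial_\xi$. The orbit is at $\xi_0$. The function $\Psi=\Delta^{1/4}\psi$ obeys
$$\Psi''=\left(L^2\chi-\frac1{4\Delta}\right)\Psi.\tag{14}$$
The Liouville transformation [14] $s=\int_{\xi_0}^\xi\chi^{1/2}d\xi$, $v=\chi^{1/4}\Psi$ then gives
$$\partial_s^2v=(L^2-W)v,\qquad W=\frac1{4\Delta\chi}-\frac{\chi''}{4\chi^2}+\frac{5\chi'^2}{16\chi^3}.\tag{15}$$
The potential $W$ depends on $\mu$ but not on $L$. The particle is at $s=0$, and the turning points are at $s=\pm S_\pm/2$.

Appendix A shows that there are constants $\mu_0<1$ and $\tau<\pi$ such that
$$S_+(\mu)<S_-(\mu),\qquad 0<-S_+'(\mu)<\tau\qquad\text{for }\mu_0\le\mu<\alpha^{-1/2}.\tag{16}$$
Note also that $S_+\to0$ as $\mu\to\alpha^{-1/2}$.

### B. Analytic continuation

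We need $W$ for complex $s$ and $\mu$. Since $h=4\cosh^6(\xi/2)/\sinh^2(\xi/2)$, the elementary bounds $|\cosh z|\le\cosh{\rm Re}\,z$ and $|\sinh z|\ge\sinh{\rm Re}\,z$ give
$$|h(\xi)|\le h({\rm Re}\,\xi)\qquad\text{for }{\rm Re}\,\xi>0.\tag{17}$$
Fix a real $\mu_1\in[\mu_0,\alpha^{-1/2})$, and let $\chi_1$ and $s_1$ be the real functions $\chi$ and $s$ that belong to it. Suppose that $|\mu|\le\mu_1$ and that ${\rm Re}\,\xi$ lies between the turning points of $\chi_1$. Then ${\rm Re}\,\chi\ge\chi_1({\rm Re}\,\xi)>0$, so $\chi^{1/2}$ and $W$ are holomorphic in this strip.

Now integrate $d\xi/ds=\chi^{-1/2}$ from $\xi_0$ along a ray $s=te^{i\varphi}$. On the solution,
$$\left|\frac{d}{dt}s_1({\rm Re}\,\xi)\right|\le\left[\frac{\chi_1({\rm Re}\,\xi)}{|\chi(\xi)|}\right]^{1/2}\le1.\tag{18}$$
By Eq. (16), the solution cannot reach either edge of the strip while $t<S_+(\mu_1)/2$. Hence $W(s,\mu)$ is holomorphic for $|s|<S_+(\mu_1)/2$ and $|\mu|<\mu_1$.

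When $\mu=\mu_1=1$ we can say more. At $t=0$ the left side of Eq. (18) equals $|\cos\varphi|$, so every nonreal ray can be continued beyond $t=S/2$. The negative real ray can also be continued, because $S_->S_+$. The only singularity of $W(s,1)$ in the closed disc $|s|\le S/2$ is therefore the outer turning point.

## IV. Green's function for a single mode

Let $\Psi_-$ be the solution that is ingoing at the horizon, and $\Psi_+$ the one that is outgoing at infinity. For $m=0$ we take the regular and the decaying solution. Define
$$\gamma=\frac{2L\,\Psi_-\Psi_+}{\Psi_-'\Psi_+-\Psi_-\Psi_+'}=\chi^{-1/2}g,\tag{19}$$
where $g$ is the same expression formed from $v_\pm$ and their $s$ derivatives.

The charge density is $\delta(r-r_0)/(r_0^2u^t)$ times a delta function on the unit sphere. Matching $\Psi_\pm$ across $r_0$ shows that the $\ell$ mode of the field at the particle is $\sum_m w_{\ell m}\gamma/(u^t\Delta_0^{1/2})$, with weights $w_{\ell m}$ given below. The radial Green's function is symmetric, so the average of its one-sided derivatives is half the derivative of its diagonal. Thus
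$$\mathcal F_\ell=\sum_{m=-\ell}^{\ell}w_{\ell m}\,\mathcal D\gamma,\qquad w_{\ell m}=\frac{4\pi}{2\ell+1}\left|Y_{\ell m}(\tfrac\pi2,0)\right|^2.\tag{20}$$
The weights are nonnegative and sum to one.

Differentiating Eq. (19) twice and using Eq. (14) gives
$$\left(\chi-\frac1{4\Delta L^2}\right)\gamma^2-\frac{2\gamma\gamma''-\gamma'^2}{4L^2}=1.\tag{21}$$
This has a unique formal solution $\sum\gamma_kL^{-2k}$ with $\gamma_0=\chi^{-1/2}$, which is generated by Eq. (5).

### A. A Laplace representation

First replace $W$ by a smooth potential $\tilde W$ of compact support on the real $s$ axis, and require decay at both ends. For large $L$ the Born series converges, and the corresponding diagonal is
$$\tilde g(s)=\sum_{n\ge0}\frac1{(2L)^n}\int e^{-L\Lambda(y)}\prod_{i=1}^n\tilde W(s+y_i)\,d^ny,$$
where $\Lambda=|y_1|+|y_1-y_2|+\dots+|y_{n-1}-y_n|+|y_n|$. Insert
$$L^{-n}e^{-L\Lambda}=L\int_\Lambda^\infty e^{-L\sigma}\frac{(\sigma-\Lambda)^n}{n!}\,d\sigma$$
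and rescale $y$ by $\sigma$. The result is
$$\tilde g(s)=L\int_0^\infty e^{-L\sigma}R[\tilde W](s,\sigma)\,d\sigma,\tag{22}$$
with
$$R[W](s,\sigma)=1+\sum_{n\ge1}\frac{\sigma^{2n}}{2^nn!}\int_{\Lambda\le1}(1-\Lambda)^n\prod_{i=1}^nW(s+\sigma y_i)\,d^ny .\tag{23}$$
The $n$th term of $R[\tilde W]$ is at most $(\sigma\|\tilde W\|_1/2)^n/n!$. Hence $R[\tilde W]$, and likewise each of its $s$ derivatives, is $O(e^{C\sigma})$, which justifies the interchange of sum and integral.

The symmetry $y\to-y$ makes $R$ even in $\sigma$. Write its Taylor series as $\sum_k p_k[W]\,\sigma^{2k}/(2k)!$. Each $p_k$ is a universal polynomial in $W$ and its derivatives. Watson's lemma, applied to Eq. (22) and its $s$ derivatives, shows that $\chi^{-1/2}\sum p_kL^{-2k}$ solves Eq. (21) formally. Therefore $\gamma_k=\chi^{-1/2}p_k$, and
$$\hat f(\sigma,\mu)\equiv\mathcal D\big(\chi^{-1/2}R[W]\big)=\sum_kf_k(\mu)\frac{\sigma^{2k}}{(2k)!},\qquad f_k(\mu)=\sum_jf_{kj}\mu^{2j}.\tag{24}$$

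The condition $\Lambda\le1$ implies $|y_i|\le\frac12$. Thus $\hat f$ involves $W$ and $\partial_sW$ only at points with $|s|\le|\sigma|/2$. For complex arguments the $n$th term of Eq. (23) is at most $(|\sigma|^2\sup|W|/2)^n/n!$. It follows from Section III B that $\hat f$ is holomorphic in the domain
$$\mathcal U=\left\{|\mu|<\alpha^{-1/2},\quad|\sigma|<S_+\big(\max(|\mu|,\mu_0)\big)\right\}.\tag{25}$$

Appendix B compares $\tilde g$ with the true retarded $g$. It shows that for each $a<S$,
$$\mathcal D\gamma=L\int_0^ae^{-L\sigma}\hat f(\sigma,\mu)\,d\sigma+O(e^{-aL}),\tag{26}$$
uniformly for $-1\le\mu\le1$ and $L\ge L_0$.

Choose $a'$ with $a<a'<S$. Cauchy's estimate gives $|f_k(\mu)|\le C(2k)!/a'^{2k}$ for $|\mu|\le1$. For $\sigma\le a$, the terms of Eq. (24) with $k\ge n$ therefore sum to at most $C(\sigma/a)^{2n}$. For $\sigma\ge a$, the terms with $k<n$ obey the same bound. Integrating these bounds, and using $e^{-aL}\le(2n)!/(aL)^{2n}$, we find
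$$\Big|\mathcal D\gamma-\sum_{k<n}\frac{f_k(\mu)}{L^{2k}}\Big|\le C\frac{(2n)!}{(aL)^{2n}}.\tag{27}$$

### B. Interpretation of the exponent

Equation (26) has a simple physical reading, which the proofs do not use. Because the orbit is timelike, the particle lies inside the potential barrier of every mode that it excites. The boundary conditions affect the field there only through a wave that tunnels to a turning point and back. The largest such amplitude is roughly $e^{-SL}$, and it belongs to $|m|=\ell$ and the outer turning point. The same kind of barrier factor cuts off the high harmonics of the emitted radiation [15]. A purely local expansion should not be expected to do better than this.

## V. Regularization parameters to all orders

### A. The sum over $m$

The addition theorem and the Mehler–Dirichlet integral [16] give, for $0<\phi<\pi$,
$$\sum_mw_{\ell m}e^{im\phi}=P_\ell(\cos\phi)=\frac1\pi\int_{-\phi}^{\phi}\frac{e^{iL\vartheta}\,d\vartheta}{\sqrt{2(\cos\vartheta-\cos\phi)}}=\left\langle e^{iL\phi x}\mathcal K(\phi,x)\right\rangle ,\tag{28}$$
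where the last step is the substitution $\vartheta=\phi x$.

The Taylor coefficients of $\ln(z/\sin z)$ are nonnegative, and $\phi_+^{2p}+\phi_-^{2p}\le\phi^{2p}$ for $|x|\le1$ and $p\ge1$. The series for $\mathcal K$ is therefore dominated term by term by that for $\phi/\sin\phi$, whose coefficients are at most $2\pi^{-2i}$. Hence
$$0\le\kappa_i(x)\le2\pi^{-2i}\qquad\text{for }|x|\le1.\tag{29}$$

The coefficient of $\phi^{2j}$ in Eq. (28) yields the exact moments
$$\sum_mw_{\ell m}\left(\frac mL\right)^{2j}=\sum_{i=0}^j\frac{(-1)^i}{L^{2i}}\left\langle\kappa_i\,\partial_x^{2i}x^{2j}\right\rangle .\tag{30}$$
Substituting these into Eqs. (20) and (27), and collecting powers of $L$, gives Eq. (8).

### B. The remainder

The term of index $i$ in Eq. (30) is bounded by
$$t_i=\frac{2\,(2j)!}{(2j-2i)!\,(\pi L)^{2i}},$$
and we set $t_i=0$ for $i>j$. We claim that discarding the terms of index $i$ and above makes an error of at most $(j+1)t_i$. This is trivial for $i>j$. For $i\le j$ the ratio $t_{i+1}/t_i$ decreases with $i$. If that ratio is at most one, each discarded term is at most $t_i$. If it exceeds one, then $2=t_0\le\dots\le t_i$. In that case each retained term is at most $t_i$, and so is the left side of Eq. (30), which lies in $[0,1]$. The claim follows in both cases.

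We next combine the radial and angular expansions. Let $\mu_0\le x_0\le1$, $0<a<S_+(x_0)$ and $k+i=n\ge1$. Then
$$\sum_j(j+1)|f_{kj}|\,\partial_x^{2i}x^{2j}\Big|_{x_0}\le C\sqrt{i+1}\;\tau^{2i}\,\frac{(2n)!}{a^{2n}}.\tag{31}$$

To prove this, consider the segment
$$\sigma=(1-\theta)a,\qquad\mu=x_0+\theta a/\tau,\qquad0\le\theta\le1.$$
Equation (16) gives $S_+(x_0)\le\tau(\alpha^{-1/2}-x_0)$, so $\mu<\alpha^{-1/2}$ on the segment. It also gives $S_+(\mu)\ge S_+(x_0)-\theta a>\sigma$. The segment is thus a compact subset of $\mathcal U$, and it remains so when $\mu$ is multiplied by $1+\eta$ for some small $\eta>0$. Cauchy's estimate and the binomial theorem give, respectively,
$$|f_{kj}|\le\frac{C\,(2k)!}{\sigma^{2k}\,[(1+\eta)\mu]^{2j}},\qquad\partial_x^{2i}x^{2j}\Big|_{x_0}\le\frac{(2i)!\,\mu^{2j}}{(\mu-x_0)^{2i}},$$
with $C$ independent of $\theta$. The factor $(1+\eta)^{-2j}$ makes the sum over $j$ converge. Now choose $\theta=i/n$, with the convention $0^0=1$. Stirling's formula gives
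$$\frac{(2k)!\,(2i)!}{(1-\theta)^{2k}\,\theta^{2i}}\le C\sqrt{i+1}\,(2n)!,\tag{32}$$
and Eq. (31) follows.

Finally, average Eq. (27) over $m$ with the weights $w_{\ell m}$. In the average of $f_k$, discard the terms of Eq. (30) from index $i=n-k$ onward. By the claim above, and by Eq. (31) with $x_0=1$, the total discarded is at most
$$C\,\frac{(2n)!}{(aL)^{2n}}\sum_{i=1}^n\sqrt{i+1}\left(\frac\tau\pi\right)^{2i}.$$
The last sum is bounded because $\tau<\pi$. This proves Eq. (9).

### C. The individual parameters

*First term.* Using $\partial_r\chi=-2(r-3)(1-\chi)/\Delta$ in Eq. (6), we obtain
$$b_0=\langle f_0\rangle=-\left[\frac{r_0-3}{r_0^4(r_0-2)}\right]^{1/2}\left[F_{1/2}-\frac{(r_0-3)F_{3/2}}{2(r_0-2)}\right],\tag{33}$$
which is the known $B_r$ [2,3].

*Second term.* Here $\kappa_1=(1+x^2)/24$, so that $\langle\kappa_1\partial_x^2x^{2j}\rangle=\frac1{12}j(4j-1)\langle x^{2j}\rangle$. With $U=1-\chi$, Eqs. (5) and (8) give $b_1=\langle\mathcal DH\rangle$, where
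$$8H=\frac1\Delta\left[\frac1{\chi^{3/2}}+\frac{(4r^2-20r+30)U}{\chi^{5/2}}+\frac{5(r-3)^2U^2}{\chi^{7/2}}\right]-\frac U{\chi^{3/2}}-\frac{2U^2}{\chi^{5/2}}.\tag{34}$$
Equation (2) requires $b_1=-D_r/\sqrt2$, which provides a check. At $r_0=4$, Eq. (34) and the DMW expression for $D_r$ both give $b_1=(24F_{-1/2}-5F_{1/2})/(1024\sqrt2)$. As $r_0\to\infty$, both give $b_1\sim3/(32r_0^3)$.

*General term.* By induction in Eq. (5), $u^t\Delta_0^{1/2}f_k(x)$ is a finite sum of half-odd-integer powers of $1-\alpha x^2$, with coefficients rational in $r_0$. The operations in Eq. (8) preserve this form. The contiguous relation
$$2p(1-\alpha)F_{p+1}=(2p-1)(2-\alpha)F_p-(2p-2)F_{p-1}$$
then reduces $u^t\Delta_0^{1/2}b_n$ to a combination of the two complete elliptic integrals $F_{\pm1/2}$, again with coefficients rational in $r_0$.

To recover the DMW parameters, put $Z=L^2$, multiply Eq. (2) by $\prod_{j=1}^k(Z-j^2)$ and extract the coefficient of $Z^{-1}$. Only the term containing $E_r^k$ contributes. With $[Z^n]$ denoting a coefficient,
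$$E_r^k=\frac{4^{k+1}}{\mathcal P_{k+1/2}}\sum_{n=1}^{k+1}b_n\,[Z^n]\prod_{j=0}^k(Z-j^2).\tag{35}$$

### D. The late terms

Appendix C shows that for some $\delta>0$,
$$f_k(\mu)=\frac{(2k)!}{\pi u^t\Delta_0\,S_+(\mu)^{2k+1}}\,[1+O(1/k)]\tag{36}$$
uniformly in the complex disc $|\mu-1|\le2\delta$. Decrease $\delta$ until $|S_+'|\le\tau$ on this disc and $x_1\equiv1-\delta\ge\mu_0$. Let $\theta_1=\min[\frac12,\delta\tau/S_+(x_1)]$. The integrands in Eq. (8) are even, so we consider $x\ge0$, and we divide $b_n$ into three parts.

First take $x\le x_1$. Equation (31) applies with $x_0=x_1$ and with $a$ between $S$ and $S_+(x_1)$. Together with Eq. (29), it shows that this part is exponentially smaller than $(2n)!/S^{2n}$.

Next take $x\ge x_1$ and $i>\theta_1n$. Equation (31) with $x_0=1$ bounds this part by $C\sqrt n\,(\tau/\pi)^{2\theta_1n}(2n)!/a^{2n}$. For $a$ close enough to $S$, this too is exponentially smaller than $(2n)!/S^{2n}$.

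There remains the part with $x\ge x_1$ and $\theta=i/n\le\theta_1$. Apply Cauchy's estimate to Eq. (36) on the circle of radius $\theta S_+(x)/\tau\le\delta$ about $x$. On that circle $|S_+|\ge(1-\theta)S_+(x)$, so Eqs. (29) and (32) give
$$\left|\kappa_i(x)f_{n-i}^{(2i)}(x)\right|\le C\sqrt{i+1}\left(\frac\tau\pi\right)^{2i}\frac{(2n)!}{S_+(x)^{2n}}.\tag{37}$$
For fixed $i$ we may differentiate Eq. (36), estimating the error term on a circle of radius $1/n$. This gives
$$f_{n-i}^{(2i)}(x)=\frac{(2n)!}{\pi u^t\Delta_0\,S_+(x)^{2n+1}}\left[S_+'(x)^{2i}+O(1/n)\right].$$
Since $S_+$ is decreasing, the integral concentrates at $x=1$, and Laplace's method yields
$$\frac2\pi\int_{x_1}^1\left[\frac S{S_+(x)}\right]^{2n}\frac{dx}{\sqrt{1-x^2}}\sim\left(\frac S{\pi nT}\right)^{1/2}.$$
The bound (37) is summable in $i$, so the limit may be taken term by term. The resulting sum is
$$\sum_i(-1)^i\kappa_i(1)T^{2i}=\left(\frac T{\sinh T}\right)^{1/2}.$$
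Multiplying these factors together gives Eq. (10).

## VI. Application to the self-force

Subtract Eq. (11) from Eq. (1), and apply Eq. (9) with $n=K+1$ to each $\ell\ge N$. By convexity, $\zeta(2K+2,N+\frac12)\le\int_N^\infty x^{-2K-2}dx$. For $N\ge L_0$ and every $K\ge0$, therefore,
$$\left|\mathcal F_r^{\rm self}-\mathcal F(N,K)\right|\le CN\,\frac{(2K+2)!}{(aN)^{2K+2}}.\tag{38}$$
For $K=1$ and $K=3$ this reproduces the $N^{-3}$ and $N^{-7}$ errors left by the analytic parameters of Refs. [3] and [5]. For $K=\lfloor SN/2\rfloor$, Stirling's formula turns the right side into
$$\exp\left[-SN+SN\ln(S/a)+O(\ln N)\right].$$
Since $a<S$ is arbitrary, Eq. (12) follows.

For the converse, Eq. (10) gives $b_K\ge c\,[2K/(eS)]^{2K}$ for $K\ge K_0$. Keep only the first term of the zeta function, and use $z^{2K}e^{-z}\le(2K/e)^{2K}$ with $z=S(N+\frac12)$. Then
$$b_K\,\zeta(2K,N+\tfrac12)\ge c\,e^{-S(N+1/2)},$$
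which is Eq. (13).

*Size of the exponent.* With $U=1-\chi$ as before, $dU/d\xi=2U(r-3)/\sqrt\Delta<2U$ for $r>3$. Consequently
$$S>\int_\alpha^1\frac{\sqrt{1-U}}U\,dU=2\left[{\rm artanh}\sqrt{1-\alpha}-\sqrt{1-\alpha}\right].\tag{39}$$
At $r_0=10$, the orbit studied by DMW, the right side is $2\ln(\sqrt8+\sqrt7)-\sqrt{7/2}\approx1.529$. Asymptotically, each additional multipole then reduces the error bound by a factor of more than $4.6$. For large $r_0$ the right side is $\ln(4r_0)-2+o(1)$.

*The other components.* The $\ell$ mode of the azimuthal force is $\sum_m i\,m\,w_{\ell m}\gamma/(u^t\Delta_0^{1/2})$, and it needs no regularization [2]. By Appendix B, $\gamma$ differs by $O(e^{-aL})$ from $\chi^{-1/2}\tilde g$, which is even in $m$. These modes are therefore $O(Le^{-aL})$. Since $\mathcal F_t=-\Omega\mathcal F_\phi$ and $\mathcal F_\theta=0$, the first $N$ multipoles give the whole self-force with the accuracy (12).

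*Fitted parameters.* The uniform bound (9) also shows that a fit in the manner of DMW can be made exponentially convergent. Let $K=\lfloor\varepsilon N\rfloor$ with $0<\varepsilon<1$. In Eq. (11), replace $b_1,\dots,b_K$ by the numbers $\tilde b_n$ for which $\sum\tilde b_nL^{-2n}=\mathcal F_\ell-B_r$ on the last $K$ computed modes.

The polynomial $\sum(\tilde b_n-b_n)t^{n-1}$ then interpolates $L^2$ times the remainders in Eq. (9), at the nodes $t_i=L_i^{-2}$. For $0\le t\le N^{-2}$, each factor of a Lagrange basis polynomial obeys
$$\frac{|t-t_j|}{|t_i-t_j|}\le\frac{L_i^2}{|L_i^2-L_j^2|}\le\frac N{|i-j|}.$$
The absolute values of the basis polynomials thus sum to at most $(2N)^{K-1}/(K-1)!$. With Eqs. (9) and (38), the error in the force is at most
$$N^{O(1)}\left[\frac{8\varepsilon}{e\,a^2(1-\varepsilon)^2}\right]^{K}.\tag{40}$$
This is exponentially small whenever $8\varepsilon<eS^2(1-\varepsilon)^2$. It assumes exact mode data, since the interpolation amplifies numerical errors. Equation (11) with the analytic $b_n$ gives each computed mode unit weight and has no such amplification.

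## VII. Discussion

DMW showed that successive regularization parameters improve the convergence of the mode sum. Equations (10)–(13) determine how far this can be pursued with the expansion in powers of $1/L$. With $N$ multipoles, its terms are smallest near order $SN/2$, and the error is then $e^{-SN}$ up to subexponential factors.

The sharp exponent rests on the two inequalities (16). The first makes the outer turning point the nearest singularity of the radial problem. The second ensures that the sum over $m$, whose generating function (7) is singular at $\phi=\pi$, does not produce faster growth than the radial problem does. Both hold for all orbits outside the light ring.

We have not evaluated $C$ or $L_0$, and we report no numerical computation. Equation (12) is therefore a convergence rate, and does not supply an error bar at a given $N$. The analysis is also confined to a scalar charge on a circular orbit. Eccentric orbits would need an additional argument, because each multipole then contains arbitrarily high frequencies.

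## Appendix A: Inequalities for the barrier integrals

We show that for $1\le\mu<\alpha^{-1/2}$ we have $S_+<S_-$ and $0<-S_+'\le T_*$, with a constant $T_*<\pi$. Equation (16) then follows by continuity at $\mu=1$, for any $\tau\in(T_*,\pi)$.

*The first inequality.* Let $\lambda=1-2/r_0=\tanh^2(\xi_0/2)$ and $z=\sqrt\lambda\tanh(\eta/2)$. The addition formulas give, for $0\le z<\lambda$,
$$\left[\frac{h(\xi_0\pm\eta)}{h(\xi_0)}\right]^{1/2}=\frac{(1\pm z)^3}{(1\pm z/\lambda)(1-z^2/\lambda)}.\tag{A1}$$
Hence $h(\xi_0+\eta)-h(\xi_0-\eta)$ has the sign of $z[3\lambda-1-(3-\lambda)z^2]$. It is positive for $0<z<z_c$, where $z_c^2=(r_0-3)/(r_0+1)$. We have $z_c<\lambda$, because this is equivalent to $(1-\lambda)^3>0$. At $z=z_c$, Eq. (A1) gives
$$\Omega^2h(\xi_0+\eta)=\frac{4(r_0-2)^3}{(r_0-1)^2}>1.$$
For $\mu\ge1$ the outer turning point is therefore reached before $z=z_c$. Thus $\chi(\xi_0-\eta)>\chi(\xi_0+\eta)$ over the whole range of the integral for $S_+$, and $S_->S_+$.

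*The second inequality.* Let $h_+=h(r_+)=(\mu\Omega)^{-2}$. Differentiating Eq. (4) gives $-S_+'=2\Omega\int h\,(h_+-h)^{-1/2}d\xi$, which is positive. We use the identities
$$h-27=\frac{(r-3)^2(r+6)}{r-2},\qquad\frac{dh}{d\xi}=2h\left[\frac{h-27}{r(r+6)}\right]^{1/2}.$$
The substitution $h-27=(h_+-27)\cos^2\vartheta$ then yields
$$-S_+'=2\Omega\int_0^{\vartheta_0}\sqrt{r(r+6)}\;d\vartheta,\tag{A2}$$
where $\vartheta_0$ corresponds to $r_0$.

Write $r_0=3(1+t)$ and $r_+(1)=3(1+y)$. Because $(r+6)/(r-2)$ is decreasing,
$$r-3\le(r_+-3)\cos\vartheta\le3y\cos\vartheta\qquad\text{for }\mu\ge1.$$
In particular $\cos\vartheta_0\ge t/y$, so that $\vartheta_0\le\pi/2-t/y$. Concavity gives $\sqrt{r(r+6)}\le\sqrt{27}\,[1+2(r-3)/9]$. Therefore
$$-S_+'\le T_*\equiv\frac{\pi-2t/y+4y/3}{(1+t)^{3/2}}.\tag{A3}$$

Put $\nu=y^2/(1+3y)$. The turning-point condition $h(r_+(1))=r_0^3$ reads $(1+t)^3=1+\nu(3+y)$, and $T_*<\pi$ is equivalent to
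$$4\nu+\frac{4\nu}{3y}<\pi\left[(1+t)^{3/2}-1\right]+\frac{2t}y.\tag{A4}$$
Since $\nu\le y/3$, we have $(1+3\nu/2)^2\le(1+t)^3$. The first term on the right of Eq. (A4) is thus at least $3\pi\nu/2$, which exceeds $14\nu/3$. This settles the case $y\ge2$. If $y<2$, then $\nu<4/7$, and so $(1+2\nu/3)^3\le1+3\nu$. It follows that $t\ge2\nu/3$ and $2t/y\ge4\nu/(3y)$, and Eq. (A4) again holds.

## Appendix B: The effect of the boundary conditions

Fix $a<a'<S$, and choose radii
$$r_-(1)<r_1<r_2<3<r_0<r_3<r_4<r_+(1)$$
such that $|s|\ge a'/2$ at $r_2$ and $r_3$ when $\mu=1$. This is possible because $S_-(1)>S>a'$. The same inequalities then hold for all $|\mu|\le1$. Let $s_3$ and $s_4$ be the values of $s$ at $r_3$ and $r_4$.

Let $\tilde W$ be $W$ times a fixed smooth function of $r$ that equals one on $[r_1,r_4]$ and has compact support in $(r_-(1),r_+(1))$. Extend $\tilde W$ by zero to the whole $s$ axis. Its norms, and those of its derivatives, are bounded uniformly in $\mu$.

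Let $J_\pm$ solve $\partial_s^2J=(L^2-\tilde W)J$, with $J_\pm=e^{\mp Ls}$ near $s=\pm\infty$. Iterating their Volterra equations, as in Chap. 6 of Ref. [14], gives the uniform estimates
$$J_\pm=e^{\mp Ls}[1+O(1/L)],\qquad\partial_sJ_\pm=\mp Le^{\mp Ls}[1+O(1/L)].\tag{B1}$$
On $[r_1,r_4]$ the outgoing solution is a combination $v_+=c_1J_++c_2J_-$. We bound $c_2/c_1$ with a current of the kind used in black-hole decay estimates [17].

In terms of the tortoise coordinate $r_*$, the function $X=r\psi$ obeys $\partial_*^2X=(V-\omega^2)X$, where $V=\ell(\ell+1)/h+2(r-2)/r^4$. Direct differentiation gives
$$\partial_*\left(|\partial_*X-i\omega X|^2-V|X|^2\right)=-(\partial_*V)\,|X|^2.\tag{B2}$$
The bracket vanishes at infinity for the outgoing solution, and for the decaying solution when $\omega=0$. Hence
$$\int_{r\ge r_3}(-\partial_*V)\,|X|^2\,dr_*\le V|X|^2\Big|_{r_3}.$$
We have $-\partial_*V\ge0$ for $r\ge3$, $-\partial_*V\ge cL^2$ on $[r_3,r_4]$, and $V\le CL^2$. The factors relating $X$ to $v$, and $r_*$ to $s$, are bounded above and below on $[r_3,r_4]$. Therefore
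$$\int_{s_3}^{s_4}|v_+|^2\,ds\le C\,|v_+(s_3)|^2.\tag{B3}$$
With Eq. (B1) and the triangle inequality, this implies
$$|c_2|\,L^{-1/2}e^{Ls_4}\le C|c_1|e^{-Ls_3}+C|c_2|e^{Ls_3}.$$
Since $s_4-s_3\ge c$, we conclude for large $L$ that $|c_2|\le|c_1|e^{-2Ls_3}\le|c_1|e^{-a'L}$.

For large $L$ we also have $dV/dr\ge cL^2$ on $2<r\le r_2$. The same argument, with $\omega\to-\omega$ in Eq. (B2), then applies to the ingoing solution on $[r_1,r_2]$. We may thus normalize $v_\pm=J_\pm+\rho_\pm J_\mp$, with $|\rho_\pm|\le e^{-a'L}$, and
$$g=\frac{2L\,(J_++\rho_+J_-)(J_-+\rho_-J_+)}{(1-\rho_+\rho_-)(J_+\partial_sJ_--J_-\partial_sJ_+)}.\tag{B4}$$
Setting $\rho_\pm=0$ gives $\tilde g$. At $s=0$, both $g-\tilde g$ and its derivative are therefore $O(Le^{-a'L})$, and hence $O(e^{-aL})$.

In Eq. (22) and its $s$ derivative, the range $\sigma>a$ contributes $O(e^{-aL})$. For $\sigma\le a$ only the points $|s|\le a/2$ enter, and there $\tilde W=W$. This proves Eq. (26).

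## Appendix C: Late terms of the radial expansion

We derive Eq. (36) by comparing $W$ with a model potential.

*The singularity of $W$.* For complex $\mu$ near $1$, the outer turning point is a simple zero of $\chi$ and depends holomorphically on $\mu$. Put $d=S_+(\mu)/2$. Langer's variable $\varsigma=[3(d-s)/2]^{2/3}$ is a holomorphic coordinate near the turning point. It brings the radial equation to the form $\partial_\varsigma^2Y=(L^2\varsigma+Q)Y$, with $Q$ holomorphic (Ref. [14], Chap. 11). Transforming back to $s$ gives
$$W=\frac{\beta}{(d-s)^2}-\frac Q\varsigma,\qquad\beta=\frac5{36}.$$

Let $t=s/d$, $z=1-t$ and $\hat W(t)=d^2W(dt)$. Away from $t=1$, the continuation found in Section III B for $\mu=1$ persists for nearby $\mu$, by compactness. Hence there are $\delta,\eta>0$ with the following property. For $|\mu-1|\le2\delta$, the function $\hat W-\beta z^{-2}$ is holomorphic in the disc $|t|\le1+\eta$ slit along $t\ge1$, and is bounded there by $C|z|^{-2/3}$.

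Deforming Cauchy's contour onto the slit, as in Ref. [18], shows that the $j$th Taylor coefficient of this function is $O((j+1)^{-1/3})$. The coefficients of $z^{-2/3}$ are positive and of exactly this order. The Taylor series of $\hat W-W_0$ is therefore dominated by that of $W_1$, where
$$W_0=\beta z^{-2},\qquad W_1=C_1z^{-2/3},$$
and $C_1$ is independent of $\mu$.

*Positivity.* By Eq. (23) and the homogeneity of $\Lambda$, each coefficient of the differential polynomial $p_k$ is a positive combination of integrals
$$\int e^{-\Lambda(y)}\,y_1^{j_1}\cdots y_n^{j_n}\,d^ny.$$
These integrals are nonnegative, by the argument used for Griffiths' inequality [19]. Write $e^{-|y-y'|}=A_++A_-\,{\rm sgn}\,y\;{\rm sgn}\,y'$, where
$$A_\pm=\tfrac12\left(e^{-||y|-|y'||}\pm e^{-|y|-|y'|}\right)\ge0.$$
Expand the product and sum over the signs of the $y_i$. Every term is then either zero or nonnegative.

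Thus $p_k$ and $\partial_tp_k$, evaluated at $t=0$, are polynomials with nonnegative coefficients in the Taylor coefficients of the potential. It follows that at $t=0$
$$\left|p_k[\hat W]-p_k[W_0]\right|\le p_k[W_0+W_1]-p_k[W_0],\tag{C1}$$
and the same inequality holds for $\partial_tp_k$.

*The model potential.* A product of two solutions of Eq. (15) obeys $g'''-4(L^2-W)g'+2W'g=0$, where the prime now denotes the derivative in the Liouville coordinate. Hence
$$p_{k+1}'=\tfrac14p_k'''+Wp_k'+\tfrac12W'p_k.$$
By homogeneity, $p_k[W_0+W_1]=\sum_{j=0}^ka_{kj}C_1^jz^{-\epsilon}$, with $\epsilon=2k-4j/3$ and $a_{kj}\ge0$. The recursion becomes
$$a_{k+1,j}=\Phi(\epsilon)\,a_{kj}+\frac{\epsilon+5/3}{\epsilon+2}\,a_{k,j-1},\qquad\Phi(\epsilon)=\frac{\epsilon(\epsilon+1)}4+\beta\,\frac{\epsilon+1}{\epsilon+2}.\tag{C2}$$
For $j=0$ its solution is
$$a_{k0}=\frac{(2k)!}{4^k}\,\frac{(1/6)_k(5/6)_k}{(k!)^2}=\frac{(2k)!}{2\pi k\,4^k}\,[1+O(1/k)].\tag{C3}$$

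Let $\Sigma_k=\sum_{j\ge1}a_{kj}C_1^j/a_{k0}$. The function $\Phi$ is increasing for $\epsilon\ge0$, and the second coefficient in Eq. (C2) lies between $0$ and $1$. So for $k\ge1$,
$$\Sigma_{k+1}\le\frac{\Phi(2k-\frac43)\,\Sigma_k+C_1(1+\Sigma_k)}{\Phi(2k)}=\left[1-\frac4{3k}+O(k^{-2})\right]\Sigma_k+O(k^{-2}).$$
Because $4/3>1$, induction gives $\Sigma_k=O(1/k)$.

By Eq. (C1), replacing $\hat W$ with $W_0$ changes $p_k$ by a relative amount of at most $\Sigma_k$. The same is true of $\partial_tp_k$, since $0\le\epsilon\le2k$. Restoring the scale $d$, we have at $s=0$
$$p_k=\frac{(2k-1)!}{\pi S_+^{2k}}\,[1+O(1/k)],\qquad\partial_sp_k=\frac{2\,(2k)!}{\pi S_+^{2k+1}}\,[1+O(1/k)].\tag{C4}$$
Finally, $\partial_r=(\chi/\Delta)^{1/2}\partial_s$, so that
$$f_k=\mathcal D(\chi^{-1/2}p_k)=\frac{\partial_sp_k}{2u^t\Delta_0}+O(|p_k|).$$
This is Eq. (36).
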